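\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\numberwithin{equation}{section}

\title[Gallai partitions and missing rainbow cycles]{Gallai partitions and missing lengths of rainbow cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
By a theorem of Gallai, a finite, complete, edge-colored graph without rainbow
triangles has a nontrivial partition in which any two parts are joined in a
single color, and at most two colors occur between the parts. Is there such a
theorem for longer cycles? We prove one for every length:

Let $G$ be a finite, complete, edge-colored graph with no rainbow $n$-cycle, in
which every vertex meets at least $80n$ colors. If $n$ is odd then $G$ has a
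Gallai partition. If $n$ is divisible by four then $G$ can be disconnected by
deleting three colors. If $n\equiv 2\pmod 4$ then either the same is true, or
$G$ belongs to an explicit family that extends an example of Alexeev. The bound
$80n$ is best possible up to the constant factor.

It follows that forbidding a rainbow copy of a graph $H$ forces an edge cut with
boundedly many colors if and only if $H$ has at most one cycle and no cycle of
length $2\pmod 4$. It also follows that the number of colors at each vertex
needed to force a rainbow $n$-cycle in $K_N$ is $\log_2N+O(n)$, unless
$n\equiv2\pmod4$, when it is $\lfloor N/4\rfloor+3$ for large $N$.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite, complete, edge-colored graph. A subgraph of $G$ is
\emph{rainbow} if its edges have pairwise distinct colors. A \emph{Gallai
partition} of $G$ is a partition of the vertices into at least two parts such
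that all edges between any two parts have the same color, and at most two colors
occur between the parts altogether.

\begin{theorem}[Gallai \cite{Gallai}, see also \cite{GS}]\label{Th:Gallai}
If $G$ has at least two vertices and no rainbow triangle then $G$ has a Gallai
partition.
\end{theorem}

No rainbow cycle meets two parts of a Gallai partition, so the theorem yields an
iterative construction of all such graphs. When a rainbow cycle of some other
length is forbidden, the following is known about the lengths that remain:
\begin{enumerate}
\item[(i)] A graph without rainbow $n$-cycles and rainbow $m$-cycles has no
rainbow $(n+m-2)$-cycles (Ball, Pultr and Vojt\v{e}chovsk\'y \cite{BPV}).

\item[(ii)] If an odd length $n$ is missing then so is every length beyond
$2n^2$. On the other hand, there is an infinite graph whose missing lengths are
precisely those congruent to $2$ modulo $4$ (Alexeev \cite{A}).

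\item[(iii)] If any length $n\ge3$ is missing then the set of missing lengths is
eventually periodic, with period dividing $4$ (Vojt\v{e}chovsk\'y \cite{V}).
\end{enumerate}
These results do not describe the graphs themselves. Vojt\v{e}chovsk\'y \cite{V}
asked whether Gallai's construction has an analog for $n=4$, $5$, $\dots$, and
Pula's work on multigraphs \cite{P} grew out of a search for one.

Theorem \ref{Th:Gallai} has been extended to a few other forbidden graphs. Fujita
and Magnant \cite{FM} found a partition with few colors between the parts when a
triangle with a pendant edge is forbidden. Fujita, Gy\'arf\'as, Magnant and
Seress \cite{FGMS} asked which forbidden rainbow graphs force a disconnected
color class once enough colors are used. They showed that such a graph is at most
one edge away from being bipartite, and they gave some infinite families of
examples.

We prove a decomposition theorem for every cycle length (Theorems \ref{Th:Even}
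and \ref{Th:Main}). A graph with no rainbow $n$-cycle has a vertex that meets
only $O(n)$ colors, or a Gallai partition (in a twisted form when $n$ is even),
or, when $n\equiv2\pmod4$, a \emph{cap} modeled on Alexeev's example. Conversely,
neither the partitions nor the caps can create a rainbow $n$-cycle. This gives an
exact description, in terms of smaller graphs, of all graphs without rainbow
$n$-cycles in which every vertex meets many colors. We do not describe how the
vertices that meet few colors can be attached.

There are two applications. Corollary \ref{Cr:Graphs} answers the question of
\cite{FGMS} for all forbidden graphs. Corollary \ref{Cr:Degree} determines, up to
$O(n)$, how many colors at each vertex force a rainbow $n$-cycle in $K_N$.
Problems of this kind were introduced by Axenovich, Jiang and Tuza \cite{AJT}.
For $n=4$, the best upper bound previously known to us is their $O(N^{2/3})$, and
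the answer turns out to be $\log_2N+O(1)$.

The proofs use no earlier results except Theorem \ref{Th:Gallai} and (i).

\section{The notation and technique}

All graphs are finite. We write $\gamma(u,v)$ for the color of the edge $uv$. The
\emph{color degree} of a vertex is the number of colors on its edges, and
$\delta(G)$ is the least color degree in $G$. A vertex $z$ \emph{sees} a set $X$
in color $\alpha$ if $X\setminus\{z\}\ne\emptyset$ and all edges from $z$ to
$X\setminus\{z\}$ have color $\alpha$. To delete a color means to delete all
edges of that color. The length of a path is its number of edges.

For even cycles it pays to treat two kinds of graphs at once. The letter $\Gamma$
stands for an edge-colored graph that is either complete or complete bipartite.
It has two \emph{sides} $A$, $B$. These are the usual ones in the bipartite case,
and both are equal to $V(\Gamma)$ in the complete case. We keep the sides
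formally distinct, so that a walk always alternates between them, and a vertex on
one side is adjacent to all other vertices of the opposite side.

A \emph{twisted Gallai partition} of $\Gamma$ is a pair of partitions
\begin{displaymath}
    B=K_1\cup\dots\cup K_r,\qquad A=K_1^*\cup\dots\cup K_r^*,\qquad r\ge2,
\end{displaymath}
with the following properties. The sets $K_i$, $K_i^*$ are equal or disjoint. For
$i\ne j$, all edges between $K_i$ and $K_j^*$ have the same color $d(i,j)$.
Moreover, $d(i,j)=d(j,i)$, and $d$ takes at most two values. The edges between
$K_i$ and $K_i^*$ form a complete or complete bipartite graph, called a
\emph{block}. When $K_i=K_i^*$ for all $i$, this is a Gallai partition.

A \emph{cap} of a complete bipartite graph consists of pairwise disjoint nonempty
sets $Z_0$, $Z_2\subseteq B$ and $Z_1$, $Z_3\subseteq A$, indexed modulo $4$,
such that every $z\in Z_i$ sees all vertices of the opposite side outside
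$Z_{i-1}$ in a single color, the \emph{label} of $z$. A complete graph is
\emph{capped} if its vertices can be split into sets $A$, $B$ so that all edges
inside $A$ and inside $B$ have one common color, and the bipartite graph between
$A$ and $B$ has a cap. Alexeev's example is the case in which the cap covers all
vertices and the labels are distinct.

\begin{proposition}\label{Pr:Converse}
\begin{enumerate}
\item[(i)] Given a twisted Gallai partition, every even rainbow cycle lies in a
block. Given a Gallai partition, every rainbow cycle lies in a part.
\item[(ii)] In a complete bipartite graph with a cap, and in a capped complete
graph, every even rainbow cycle that meets the cap has length divisible by four.
\end{enumerate}
\end{proposition}
\begin{proof}
(i) Regard the vertices of the cycle alternately as elements of $B$ and $A$, and
give a vertex the index $i$ if it lies in $K_i$, resp.\ $K_i^*$. (For a Gallai
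partition the alternation is not needed.) Only two colors are available for edges
on which the index changes. If it changes at all, it therefore changes exactly
twice, between the same $i$ and $j$, and the color $d(i,j)$ is repeated.

(ii) An even cycle has an even number of edges inside $A$ or $B$, so a rainbow
one has none. Hence each of its edges that meets the cap is colored by the label
of one of its ends. If the cycle has $j\ge1$ vertices in the cap and also a
vertex outside, then more than $j$ edges share $j$ labels. So the cycle lies in
the cap. An edge between $Z_i$ and $Z_{i+1}$ gets the label of its end in $Z_i$,
and each vertex gives its label to at most one edge. Thus the cycle runs through
$Z_0$, $Z_1$, $Z_2$, $Z_3$ in cyclic order.
\end{proof}

From now until the end of Section \ref{Sc:Sep}, we assume that
\begin{displaymath}
    n\ge4\text{ is even},\quad q=n-2,\quad
    \Gamma\text{ has no rainbow $n$-cycle},\quad \delta(\Gamma)\ge40n.
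\end{displaymath}

Let $F$ be a set of vertices and colors. A walk \emph{avoids} $F$ if it uses no
vertex and no color of $F$. All our rainbow paths are built greedily. Among $40n$
edges of distinct colors at a vertex, a forbidden vertex or color rules out at
most one. A path can therefore be continued as long as fewer than $40n$ vertices
and colors are forbidden, counting those already used. In Sections 2--4 this
number never exceeds $35n$.

The absence of rainbow $n$-cycles will mostly be used in the following form.

\begin{lemma}\label{Lm:Close}
Let $Q$ be a rainbow path of length $q$ with ends $y$, $z$, and let $u$ be a
vertex on the opposite side that is not on $Q$. Then $\gamma(u,y)=\gamma(u,z)$,
or one of these two colors occurs on $Q$.
\end{lemma}
\begin{proof}
Otherwise $Q$ and $u$ form a rainbow $n$-cycle.
\end{proof}

Let $S$ be a set of colors. Two vertices on the same side are
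\emph{$S$-equivalent} if they are joined by a walk of even length that avoids
$S$. The equivalence classes are the \emph{$S$-classes}.

\begin{lemma}\label{Lm:Class}
Let $K$ be an $S$-class, where $|S|\le32n$, and let $U$ be a set of at most three
vertices. Let $\emptyset\ne D\subseteq K\setminus U$. If every rainbow path of
length $q$ that starts in $D$ and avoids $S\cup U$ also ends in $D$, then
$D=K\setminus U$.
\end{lemma}
\begin{proof}
We first show that deleting a vertex $u$ does not affect $S$-equivalence of the
other vertices. It suffices to show that if $\gamma(u,y)$,
$\gamma(u,y')\notin S$, then $y$, $y'$ are $S$-equivalent in $\Gamma-u$. We can
assume that these two colors differ, since otherwise we compare both $y$ and $y'$
with a third neighbor of $u$. Take a rainbow path of length $q-1$ from $y'$ to
some $x$ that avoids $S$, $u$, $y$ and the two colors. The path
$y,u,y',\dots,x$ is rainbow and has length $n-1$, so $\gamma(x,y)$ occurs on it.
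Hence $\gamma(x,y)\notin S$, and $y',\dots,x,y$ is the required walk.

Repeating this argument, we see that any two vertices of $K\setminus U$ are
joined by an even walk avoiding $S\cup U$. Let $y,v,z$ be a segment of such a
walk with $y\in D$ and $z\ne y$. Take a rainbow path of length $q-1$ from $v$ to
some $x$ that avoids $S$, $U$, $y$, $z$, $\gamma(v,y)$ and $\gamma(v,z)$. Both
$y,v,\dots,x$ and $x,\dots,v,z$ are rainbow of length $q$. So $x\in D$, and then
$z\in D$.
\end{proof}

Call $\Gamma$ \emph{separable} if, for some set $S$ of at most $32n$ colors, one
of the sides has more than one $S$-class. Otherwise $\Gamma$ is
\emph{inseparable}. Separability leads quickly to a twisted Gallai partition. The
main work is to show that an inseparable graph has a cap, and it rests on the
next lemma.

For a set $U$ of vertices on one side and a set $S_0$ of colors, let $D(U,S_0)$
consist of all $z\notin U$ on the opposite side such that
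$\gamma(u,z)\notin S_0$ for every $u\in U$.

\begin{lemma}\label{Lm:Gap}
Let $\Gamma$ be inseparable and $1\le|U|\le3$. Let $S$ consist of $S_0$ and of
the colors of all edges between $U$ and $D(U,S_0)$. If $|S|\le32n$ then
$D(U,S_0)=\emptyset$.
\end{lemma}
\begin{proof}
Let $D=D(U,S_0)$, and let $Q$ be a rainbow path of length $q$ from $z\in D$ to
$z'$ that avoids $S\cup U$. For $u\in U$, the color $\gamma(u,z)$ lies in $S$, so
it does not occur on $Q$. By Lemma \ref{Lm:Close}, $\gamma(u,z')$ equals
$\gamma(u,z)$ or occurs on $Q$. In both cases it is not in $S_0$. Thus $z'\in D$.

If $D\ne\emptyset$, Lemma \ref{Lm:Class} now shows that $D$ contains all vertices
of its side outside $U$. Then a vertex of $U$ has color degree at most $32n+2$, a
contradiction.
\end{proof}

\section{The inseparable case}

In this section, let $\Gamma$ be inseparable.

For a set $X$ of vertices on one side, let $Z(X)$ be the set of vertices on the
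opposite side that see $X$ in a single color. That color is the \emph{label} of
the vertex with respect to $X$. Call $X$ \emph{rich} if $Z(X)$ carries at least
$20n$ distinct labels. Singletons are rich, and a subset of a rich set is rich
whenever it has at least two elements. Call $X$ \emph{full} if it is rich and
$X\cup\{y\}$ is not rich for any other vertex $y$ on the same side. Full sets
exist because $\Gamma$ is finite.

In Lemmas \ref{Lm:Return}--\ref{Lm:Inside}, fix a full set $X\subseteq A$ and a
vertex $u_0\in X$, and put
\begin{displaymath}
    Z=Z(X),\qquad X^+=B\setminus Z,\qquad Z^+=Z(X^+).
\end{displaymath}
By symmetry, the lemmas also apply to full subsets of $B$. We write $\ell(z)$ for
the label of $z\in Z$. Labels of vertices of $Z^+$ are taken with respect to
$X^+$. Our goal is to show that $X^+$ is again full, and that the map
$X\mapsto X^+$ has period four.

A \emph{tail of length $j$} is a sequence $P=(v_1,\dots,v_j)$ of distinct
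vertices different from $u_0$ such that $v_1\in Z$ and $u_0,v_1,\dots,v_j$ is a
rainbow path. Its set of colors is
\begin{displaymath}
    C(P)=\{\ell(v_1),\,\gamma(v_1,v_2),\,\dots,\,\gamma(v_{j-1},v_j)\}.
\end{displaymath}
Note that $u,v_1,\dots,v_j$ is a rainbow path with the same colors for
\emph{every} $u\in X$ that is not on $P$. A tail avoids $F$ if neither its
vertices nor the colors of $C(P)$ belong to $F$. Two tails are \emph{disjoint} if
they have no vertex and no color in common.

\begin{lemma}\label{Lm:Return}
Of any eight pairwise disjoint tails of length $q$, at least one ends in $X$.
\end{lemma}
\begin{proof}
Suppose that $P_1$, $\dots$, $P_8$ are pairwise disjoint, with ends
$y_i\in A\setminus X$, and let $C_i=C(P_i)$. For a set $I$ of three indices, put
$U=\{y_i\;|\;i\in I\}$ and $S_0=\bigcup_{i\in I}C_i$. We claim that
\begin{equation}\label{Eq:Triple}
    D(U,S_0)=\emptyset.
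\end{equation}
Let $z\in D(U,S_0)$ be different from $u_0$ and not on the three tails, and let
$u\in X\setminus\{z\}$. If $i\in I$ and $u$ is not on $P_i$, then Lemma
\ref{Lm:Close} gives
\begin{displaymath}
    \gamma(z,u)=\gamma(z,y_i)\quad\text{or}\quad\gamma(z,u)\in C_i.
\end{displaymath}
This applies to at least two indices, and the sets $C_i$ are disjoint, so the
first alternative holds at least once. Then $\gamma(z,u)\notin S_0$, so it holds
for every $i\in I$ with $u$ not on $P_i$. Taking $u=u_0$, we find that $z$ sees
$U$ in a single color. Taking $u$ arbitrary, we find that $z$ sees $X\cup U$ in
that color. As $X$ is full, fewer than $20n$ colors arise in this way.

The remaining vertices of $D(U,S_0)$ number at most $3q+1$, and they contribute
at most $9q+3$ further colors. Since $|S_0|=3q$ and $20n+12q+3\le32n$, Lemma
\ref{Lm:Gap} proves \eqref{Eq:Triple}.

Now let $z\in B$ be any vertex different from $u_0$ and not on the eight tails,
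and let $\sigma=\gamma(z,u_0)$. For all but at most one $i$ we have
$\sigma\notin C_i$, and then $\gamma(z,y_i)\in C_i\cup\{\sigma\}$ by Lemma
\ref{Lm:Close}. By \eqref{Eq:Triple}, at most two of these indices have
$\gamma(z,y_i)=\sigma$. Therefore
\begin{equation}\label{Eq:Most}
    \gamma(z,y_i)\in C_i\text{ for all but at most three indices }i.
\end{equation}

Extend every $P_i$ by $q-1$ vertices, keeping the tails disjoint. Let $a_i$ be
the first and $b_i$ the last new vertex. Both lie in $B$. There are $56$ ordered
pairs $(i,j)$ with $i\ne j$. By \eqref{Eq:Most}, at most $24$ of them have
$\gamma(a_i,y_j)\notin C_j$, and at most $24$ have $\gamma(b_j,y_i)\notin C_i$.
For any other pair,
\begin{displaymath}
    y_i\to a_i\to y_j\to a_j\to\cdots\to b_j\to y_i
\end{displaymath}
is a rainbow cycle of length $q+2$, a contradiction.
\end{proof}

\begin{lemma}\label{Lm:Tail}
Let $F$ be a set of at most $15n$ vertices and colors. Then there is a tail
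$(v_1,\dots,v_q)$ avoiding $F$ such that $v_{q-1}\in X^+$ and $v_q\in X$.
\end{lemma}
\begin{proof}
Since $Z$ carries at least $15n+9$ labels, we can choose eight vertices of
$Z\setminus\{u_0\}$ with distinct labels so that the vertices and the labels lie
outside $F$. Extend them to pairwise disjoint tails of length $q$ avoiding $F$,
choosing the last edge of each so that
$\gamma(v_{q-1},v_q)\ne\gamma(v_{q-1},u_0)$. One of these tails ends in $X$, by
Lemma \ref{Lm:Return}. Its vertex $v_{q-1}$ does not see $X$ in a single color.
\end{proof}

In particular, $|X|\ge2$ and $|X^+|\ge2$. By omitting $v_q$, we also obtain a
tail of length $q-1$ that avoids $F$ and ends in $X^+$.

\begin{lemma}\label{Lm:Colors}
Let $P$ be a tail of length $q$ with end $y$. If $z\in X^+$ is not on $P$ then
$\gamma(y,z)\in C(P)$.
\end{lemma}
\begin{proof}
There are $u_1$, $u_2\in X\setminus\{z\}$ with $\gamma(z,u_1)\ne\gamma(z,u_2)$.
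By Lemma \ref{Lm:Tail}, there is a tail $P'$ of length $q$, with end $y'\in X$,
that is disjoint from $P$ and avoids $z$, $u_1$, $u_2$, $\gamma(z,u_1)$,
$\gamma(z,u_2)$ and $\gamma(z,y)$. Lemma \ref{Lm:Close} gives
$\gamma(z,y')\in\{\gamma(z,u_i)\}\cup C(P')$ for both $i=1$ and $i=2$. Hence
$\gamma(z,y')\in C(P')$.

As $y'\in X$, the vertex $y'$ followed by $P$ is a rainbow path of length $q$
with colors $C(P)$. The color $\gamma(z,y')$ does not occur on it and differs
from $\gamma(z,y)$. Thus $\gamma(z,y)\in C(P)$, by Lemma \ref{Lm:Close}.
\end{proof}

\begin{lemma}\label{Lm:Own}
Let $P$ be a tail of length $q$ with end $y$. Then $y\in Z^+$, and the label of
$y$ belongs to $C(P)$.
\end{lemma}
\begin{proof}
Let $z$, $z'\in X^+\setminus\{y\}$. Take a tail $P'$ of length $q-1$, with end
$x\in X^+$, that is disjoint from $P$ and avoids $z$, $z'$, $\gamma(y,z)$ and
$\gamma(y,z')$. By Lemma \ref{Lm:Colors}, $\gamma(y,x)\in C(P)$. Hence $P'$
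followed by $y$ is also a tail of length $q$. Lemma \ref{Lm:Colors}, applied to
this tail, shows that $\gamma(y,z)=\gamma(y,x)=\gamma(y,z')$.
\end{proof}

\begin{lemma}\label{Lm:Full}
The set $Z$ carries at least $40n-1$ labels, the set $Z^+\setminus X$ carries at
most seven labels, and $X^+$ is full.
\end{lemma}
\begin{proof}
By Lemmas \ref{Lm:Tail} and \ref{Lm:Own}, there is $y\in X\cap Z^+$. This vertex
sees $X^+$ in one color, and its other edges are colored by labels of $Z$. The
first claim follows. Consequently, there is a tail of length $q$ avoiding any
given set of fewer than $20n$ colors. By Lemma \ref{Lm:Own}, $X^+$ is rich.

Suppose that $y_1$, $\dots$, $y_8\in Z^+\setminus X$ have distinct labels. Choose
successively eight pairwise disjoint tails of length $q-1$ that end in $X^+$ and
avoid these vertices and their labels. Lemma \ref{Lm:Tail} permits this, since
$16+14(q-1)\le15n$. Appending $y_i$ to the $i$th tail, we contradict Lemma
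\ref{Lm:Return}.

Finally, let $z\in Z$ and $y\in Z(X^+\cup\{z\})$. Then $y\in Z^+$, with the same
label. If $y\in X\setminus\{z\}$, this label is $\gamma(y,z)=\ell(z)$. Otherwise
$y=z$ or $y\in Z^+\setminus X$. So there are at most nine labels, and
$X^+\cup\{z\}$ is not rich.
\end{proof}

\begin{lemma}\label{Lm:Inside}
We have $Z^+\subseteq X$.
\end{lemma}
\begin{proof}
Let $Y=Z^+\setminus X$, and let $S_1$ be the set of labels of $Y$, so that
$|S_1|\le7$. Suppose that $y_0\in Y$. We choose two vertices $w$, $z$ of $B$.

As $X$ is full, the vertices $w\in Z\setminus\{y_0\}$ with
$\gamma(w,y_0)=\ell(w)$ carry fewer than $20n$ labels. By Lemma \ref{Lm:Full},
there is $w\in Z\setminus\{u_0,y_0\}$ with label $\alpha\notin S_1$ such that
$\gamma(w,y_0)\ne\alpha$.

Now apply Lemma \ref{Lm:Full} to the full set $X^+$. It shows that
$Z(A\setminus Z^+)$ carries at least $20n$ labels, and that its vertices outside
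$X^+$ carry at most seven. Hence there is $z\in X^+\setminus\{y_0\}$ that sees
$A\setminus Z^+$ in a color $\beta\notin S_1$.

Let $y\in Y\setminus\{w,z\}$ have label $\sigma$. We claim that
\begin{equation}\label{Eq:Two}
    \gamma(z,y)=\sigma,\qquad \gamma(w,y)\in\{\alpha,\sigma\}.
\end{equation}
The first part holds because $z\in X^+$. For the second, take a tail $P$ of
length $q-1$ that ends in $X^+$ and avoids $y$, $w$, $\sigma$, $\alpha$ and
$\gamma(w,y)$. Then $u_0,P,y$ is a rainbow path of length $q$ with colors
$C(P)\cup\{\sigma\}$. It does not use $\gamma(w,u_0)=\alpha$, so Lemma
\ref{Lm:Close} gives the claim.

Consider $D=D(\{w,z\},\{\alpha,\beta\})$. If $y\in D$ then $y\in Z^+$, because
$\gamma(z,y)\ne\beta$, and $y\notin X$, because $\gamma(w,y)\ne\alpha$. Thus
$D\subseteq Y$. By \eqref{Eq:Two}, all edges between $\{w,z\}$ and $D$ have
colors in $S_1$, so $D=\emptyset$ by Lemma \ref{Lm:Gap}. But \eqref{Eq:Two} and
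the choice of $w$ show that $y_0\in D$, a contradiction.
\end{proof}

\begin{theorem}\label{Th:Insep}
If $\Gamma$ is inseparable then $\Gamma$ is bipartite, it has a cap, and
$n\equiv2\pmod4$.
\end{theorem}
\begin{proof}
Let $X_0\subseteq A$ be full, and put $X_{i+1}=X_i^+$ and $Z_i=Z(X_i)$ for
$i\ge0$. Every $X_i$ is full, $X_{i+1}$ is the complement of $Z_i$ in its side,
and $Z_{i+1}\subseteq X_i$, by Lemmas \ref{Lm:Full} and \ref{Lm:Inside}. In
particular, $Z_{i+2}\subseteq X_{i+1}$, so $Z_i\cap Z_{i+2}=\emptyset$.

Hence $Z_0\subseteq X_3$, and every vertex of $Z_3$ sees $Z_0$ in a single color.
No vertex of $X_0$ does so, since $Z_0$ carries at least $20n$ labels. Therefore
$X_0\subseteq A\setminus Z_3=X_4$. As $X_4$ is rich and $X_0$ is full, $X_4=X_0$.
We can thus read the indices modulo $4$, and every vertex of $Z_i$ sees $X_i$,
the complement of $Z_{i-1}$, in a single color.

Suppose that $\Gamma$ is complete, with vertex set $V$. Any two vertices of
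$Z_i\cap X_i$ have the same label with respect to $X_i$, namely the color of the
edge joining them. So there is a vertex $z\in Z_2\setminus X_2=Z_2\cap Z_1$. It
sees $V\setminus Z_1$ in one color, and it sees $V\setminus Z_0$ in one color.
Since $z\in Z_1\subseteq X_0$, its edges to $Z_0\cap Z_1$ are colored by labels
with respect to $X_0$, and $Z_0\cap Z_1\subseteq Z_0\cap X_0$ carries at most one
such label. Thus $z$ has color degree at most $3$, a contradiction.

Hence $\Gamma$ is bipartite, and $Z_0$, $\dots$, $Z_3$ is a cap. If $n$ were
divisible by four, we could choose $z_j\in Z_j$ with distinct labels for
$1\le j\le n$, and $z_1\to\cdots\to z_n\to z_1$ would be a rainbow $n$-cycle.
\end{proof}

\section{The separable case}\label{Sc:Sep}

Let $S$ be a set of at most $32n$ colors. For an $S$-class $K\subseteq B$, let
$K^*$ be the set of vertices of $A$ that are joined to $K$ by an edge with color
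outside $S$. Then $K^*$ is an $S$-class, and $K\mapsto K^*$ is a bijection
between the $S$-classes of the two sides. Every class has at least $8n$ vertices.
A path that starts in $K$ and avoids $S$ alternates between $K$ and $K^*$.

\begin{lemma}\label{Lm:Quotient}
For distinct $S$-classes $K$, $L\subseteq B$, all edges between $K$ and $L^*$
have the same color $d(K,L)\in S$. Moreover, $d(K,L)=d(L,K)$, and the complete
graph on the $S$-classes of $B$, colored by $d$, has no rainbow triangle.
\end{lemma}
\begin{proof}
Let $v\in L^*$. All edges from $v$ to $K$ have colors in $S$. By Lemma
\ref{Lm:Close}, $v$ is joined in the same color to both ends of any rainbow path
of length $q$ that starts in $K$ and avoids $S\cup\{v\}$. By Lemma
\ref{Lm:Class}, $v$ sees $K$ in a single color. Likewise, every vertex of $K$
sees $L^*$ in a single color. As $K$ and $L^*$ are equal or disjoint, the first
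claim follows.

Take an edge $aa^*$ with $a\in K$, $a^*\in K^*$ and color outside $S$. Take a
rainbow path of length $n-3$ from $b\in L$ to $b^*\in L^*$ that avoids $S$, $a$,
$a^*$ and $\gamma(a,a^*)$. The $n$-cycle
$a\to a^*\to b\to\cdots\to b^*\to a$ is not rainbow, so $d(L,K)=d(K,L)$.

Let $M\subseteq B$ be a third class. Take distinct vertices $a\in K$, $e\in L^*$,
and a rainbow path of length $n-3$ from $b\in M$ to $b^*\in M^*$ that avoids $S$,
$a$ and $e$. The $n$-cycle $a\to e\to b\to\cdots\to b^*\to a$ is not rainbow, so
two of the colors $d(K,L)$, $d(M,L)$, $d(K,M)$ coincide.
\end{proof}

\begin{theorem}\label{Th:Sep}
If $\Gamma$ is separable then there is a set $T$ of one or two colors such that
$B$ has at least $2^{|T|}$ $T$-classes. These classes and the corresponding
classes of $A$ form a twisted Gallai partition, with colors from $T$.
\end{theorem}
\begin{proof}
Choose $S$ with $|S|\le32n$ so that $B$ has at least two $S$-classes. By Lemma
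\ref{Lm:Quotient} and Theorem \ref{Th:Gallai}, the coloring $d$ of these classes
has a Gallai partition. Take one with the least number $r$ of parts, and let $T$
be the set of colors between the parts. We have $r\ne3$, since among three parts
one would be joined to the other two in the same color, and those two could be
merged. If $r=2$ then $|T|=1$. Hence $r\ge2^{|T|}$.

If an edge between $K$ and $L^*$ has color outside $T$, then $K$ and $L$ lie in
the same part. So an even walk avoiding $T$ cannot lead from one part to another,
and $B$ has at least $r$ $T$-classes. Now apply Lemma \ref{Lm:Quotient} with $T$
in place of $S$.
\end{proof}

\section{Main result}

Theorems \ref{Th:Insep} and \ref{Th:Sep} together give:

\begin{theorem}\label{Th:Even}
Let $n\ge4$ be even, and let $\Gamma$ be a finite, complete or complete
bipartite, edge-colored graph with no rainbow $n$-cycle. Then one of the
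following holds:
\begin{enumerate}
\item[(i)] $\Gamma$ has a vertex of color degree less than $40n$.
\item[(ii)] $\Gamma$ has a twisted Gallai partition.
\item[(iii)] $n\equiv2\pmod4$, and $\Gamma$ is bipartite and has a cap.
\end{enumerate}
\end{theorem}

By Proposition \ref{Pr:Converse}, a graph as in (ii) has no rainbow $n$-cycle if
and only if its blocks have none, and a graph as in (iii) has none if and only if
it has none outside the cap.

\begin{theorem}\label{Th:Main}
Let $n\ge3$, and let $G$ be a finite, complete, edge-colored graph with no
rainbow $n$-cycle and with $\delta(G)\ge80n$.
\begin{enumerate}
\item[(i)] If $n$ is odd, $G$ has a Gallai partition.
\item[(ii)] If $n\equiv0\pmod4$, $G$ can be disconnected by deleting at most
three colors.
\item[(iii)] If $n\equiv2\pmod4$, $G$ can be disconnected by deleting at most
three colors, or $G$ is capped.
\end{enumerate}
\end{theorem}
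\begin{proof}
Let $n$ be even. In this case we will only need $\delta(G)>40n$. By Theorem
\ref{Th:Insep}, $G$ is separable. Let $T$ be as in Theorem \ref{Th:Sep}. If
deleting $T$ disconnects $G$, we are done. Otherwise the remaining graph is
connected and has more than one $T$-class. It is therefore bipartite, with two
classes $K$, $L$ such that $K^*=L$ and $L^*=K$. By Lemma \ref{Lm:Quotient}, all
edges inside $K$ and inside $L$ have the same color $d(K,L)=d(L,K)$.

The complete bipartite graph $\Gamma$ between $K$ and $L$ has
$\delta(\Gamma)\ge40n$, and we apply Theorem \ref{Th:Even} to it. If $\Gamma$ has
a twisted Gallai partition, we disconnect $G$ by deleting the colors of this
partition together with $d(K,L)$. Otherwise $n\equiv2\pmod4$ and $G$ is capped.
This proves (ii) and (iii).

Let $n$ be odd. Then $G$ has no rainbow cycle of length $2n-2$, which is
divisible by four, and $\delta(G)>40(2n-2)$. So there is a set $S$ of at most
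three colors whose deletion disconnects $G$. Let $K$ be one of the components,
and let $v\notin K$. All edges from $v$ to $K$ have colors in $S$. Hence $v$ is
joined in the same color to both ends of any rainbow path of length $n-2$ in $K$
that avoids $S$.

If $y,w,z$ is a path in $K$ avoiding $S$, then a suitable rainbow path of length
$n-3$ from $w$ gives two such paths, starting at $y$ and at $z$, with a common
end. Thus $v$ sees every $S$-class of $K$ in a single color. The component $K$
consists of one or two $S$-classes, and if there are two, they are joined by a
rainbow path of odd length $n-2$ avoiding $S$. So $v$ sees $K$ in a single color.

It follows that any two components are joined in a single color, which belongs to
$S$. No three components are joined in three distinct colors, or else a rainbow
path of length $n-3$ in the first, avoiding $S$, and one vertex from each of the
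other two would form a rainbow $n$-cycle. Theorem \ref{Th:Gallai}, applied to the
complete graph on the components, yields a Gallai partition of $G$.
\end{proof}

For the corollaries we need the following \emph{cyclic colorings}, which are
Alexeev's \cite{A} when $p=4$. Split the vertices of a complete graph into
$p\ge4$ sets $W_i$, indexed modulo $p$, and assign a color $\ell(v)$ to every
vertex $v$. Color an edge between $v\in W_i$ and $W_{i+1}$ by $\ell(v)$. Call all
other edges \emph{neutral}, and color them $0$. As in Proposition
\ref{Pr:Converse}, a rainbow cycle without neutral edges has length divisible by
$p$, and for $p=4$ every even rainbow cycle has length divisible by four.

\begin{corollary}\label{Cr:Graphs}
The following are equivalent for a finite graph $H$:
\begin{enumerate}
\item[(i)] There is $m$ such that every finite, complete, edge-colored graph with
at least two vertices and no rainbow $H$ can be disconnected by deleting at most
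$m$ colors.
\item[(ii)] There is $m$ such that, in every such graph with more than $m$
colors, some color class is not a connected spanning subgraph.
\item[(iii)] $H$ has at most one cycle, and no cycle of length congruent to $2$
modulo $4$.
\end{enumerate}
\end{corollary}
\begin{proof}
Assume (iii). Let $n$ be the length of the cycle of $H$, or $n=3$ if $H$ is a
forest, and let $m=80n+2|V(H)|$. If $G$ cannot be disconnected by deleting $m$
colors then $\delta(G)>m$, and $G$ has a rainbow $n$-cycle by Theorem
\ref{Th:Main}. The vertices of $H$ outside its cycle can be ordered so that each
has at most one neighbor among the cycle and the earlier vertices. They can
therefore be embedded greedily, and $G$ contains a rainbow $H$. This proves (i),
which clearly implies (ii).

Assume that (iii) fails, and let $m$ be given. Take a cyclic coloring in which
every $W_i$ has one vertex $v$ with $\ell(v)=j$ for each $0\le j\le m$. All $m+1$
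color classes are connected and spanning. If $H$ has a cycle of length congruent
to $2$ modulo $4$, then there is no rainbow $H$ for $p=4$. If $H$ has two cycles,
then every edge of $H$ is missed by some cycle. A rainbow copy of $H$ has at most
one neutral edge, so it contains a cycle of length divisible by $p$. This is
impossible for $p>|V(H)|$. Thus (ii) fails.
\end{proof}

\begin{corollary}\label{Cr:Degree}
Let $n\ge3$ and $N\ge2$. Let $f(N,n)$ be the largest value of $\delta(G)$ over
all edge-colorings $G$ of $K_N$ with no rainbow $n$-cycle.
\begin{enumerate}
\item[(i)] If $n\not\equiv2\pmod4$ then
$\lfloor\log_2N\rfloor\le f(N,n)\le\log_2N+80n$.
\item[(ii)] If $n\equiv2\pmod4$ and $N\ge700n$ then
$f(N,n)=\lfloor N/4\rfloor+2$.
\end{enumerate}
\end{corollary}
\begin{proof}
(i) The lower bound is given by a well-known coloring. Let
$t=\lfloor\log_2N\rfloor$, and map the vertices onto $\{0,1\}^t$. Color an edge
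by the first coordinate in which its ends differ, or by $t+1$ if there is none.
Every vertex meets at least $t$ colors, and the least color on any cycle is
repeated.

For the upper bound, replace $n$ by $2n-2$ when $n$ is odd. It then suffices to
prove the following for $n$ divisible by four: if $\Gamma$ is complete or
complete bipartite, has no rainbow $n$-cycle, and satisfies
$\delta(\Gamma)\ge40n+j$, then $|B|\ge2^j$. This is trivial for $j\le0$. For
$j>0$, Theorems \ref{Th:Insep} and \ref{Th:Sep} give a twisted Gallai partition
with at most $t$ colors and at least $2^t$ blocks, where $t\in\{1,2\}$. Every
block has minimum color degree at least $40n+j-t$. By induction,
$|B|\ge2^t\cdot2^{j-t}$.

(ii) For the lower bound, take a cyclic coloring with $p=4$, with sets $W_i$ as
equal as possible, and with distinct nonzero colors $\ell(v)$.

Let $G$ be a coloring of $K_N$ with no rainbow $n$-cycle. If $G$ is capped, then
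some $Z_{i-1}$ has at most $\lfloor N/4\rfloor$ vertices, and a vertex of $Z_i$
has color degree at most $\lfloor N/4\rfloor+2$. We next show by induction on $N$
that $\delta(G)\le N/4+80n$ for all $N$. By Theorem \ref{Th:Main}, we can assume
that $N>80n$ and that deleting three colors disconnects $G$. One of the
components has at most $N/2$ vertices, so
\begin{displaymath}
    \delta(G)\le N/8+80n+3\le N/4+80n.
\end{displaymath}
Thus, for every $N$, either $G$ is capped or $\delta(G)\le N/8+80n+3$. When
$N\ge700n$, the last number is at most $\lfloor N/4\rfloor+2$.
\end{proof}

\section{Comments and suggestions for future research}

\subsection{Comments}

1) The bound $80n$ in Theorem \ref{Th:Main} cannot be lowered to $n-1$ when
$n\ge5$. Decompose $K_{2n-2}$ into $n-1$ Hamiltonian paths, and give each path
its own color. There is no rainbow $n$-cycle, every edge cut contains all $n-1$
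colors, and the graph is not capped, since it has no monochromatic triangle.

2) Three colors are needed in Theorem \ref{Th:Main}(ii). Starting from a single
edge and repeatedly forming twisted Gallai partitions with two blocks and a new
color, we obtain complete bipartite graphs of arbitrarily large minimum color
degree with no rainbow cycles. Use four of them as blocks, and let $d$ color two
complementary paths of $K_4$ with two new colors. Then color all edges inside the
two sides with one more new color. The resulting complete graph has no even
rainbow cycle, and it stays connected after any two colors are deleted.

3) Theorem \ref{Th:Main} can be read as a pancyclicity theorem. If every edge cut
of $G$ has at least four colors and $G$ is not capped, then $G$ has rainbow
cycles of all lengths from $3$ to $\delta(G)/80$.

\subsection{Suggestions for future research}

1) Find the least number that can replace $80n$ in Theorem \ref{Th:Main}. Is it
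$n$ for all large $n$?

2) Of the three steps in Theorem \ref{Th:Even}, only the addition of a vertex of
small color degree can create a rainbow $n$-cycle. Describe when it does not. For
$n=4$, this would complete the iterative construction asked for in \cite{V}.

3) Let $H$ have two or more cycles. Is every coloring with no rainbow $H$, and
with many colors in each edge cut, governed by a cyclic coloring in the way that
capped graphs are?

\begin{thebibliography}{9}

\bibitem{A} B.~Alexeev, \emph{On lengths of rainbow cycles}, Electron. J. Combin.
\textbf{13} (2006), R105.

\bibitem{AJT} M.~Axenovich, T.~Jiang and Zs.~Tuza, \emph{Local anti-Ramsey
numbers of graphs}, Combin. Probab. Comput. \textbf{12} (2003), 495--511.

\bibitem{BPV} R.~N.~Ball, A.~Pultr and P.~Vojt\v{e}chovsk\'y, \emph{Colored
graphs without colorful cycles}, Combinatorica \textbf{27} (2007), 407--427.

\bibitem{FGMS} S.~Fujita, A.~Gy\'arf\'as, C.~Magnant and \'A.~Seress,
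\emph{Disconnected colors in generalized Gallai-colorings}, J. Graph Theory
\textbf{74} (2013), 104--114.

\bibitem{FM} S.~Fujita and C.~Magnant, \emph{Extensions of Gallai--Ramsey
results}, J. Graph Theory \textbf{70} (2012), 404--426.

\bibitem{Gallai} T.~Gallai, \emph{Transitiv orientierbare Graphen}, Acta Math.
Acad. Sci. Hungar. \textbf{18} (1967), 25--66.

\bibitem{GS} A.~Gy\'arf\'as and G.~Simonyi, \emph{Edge colorings of complete
graphs without tricolored triangles}, J. Graph Theory \textbf{46} (2004),
211--216.

\bibitem{P} K.~Pula, \emph{Gallai multigraphs}, arXiv:0707.0084.

\bibitem{V} P.~Vojt\v{e}chovsk\'y, \emph{Periods in missing lengths of rainbow
cycles}, arXiv:1509.05632.

\end{thebibliography}

\end{document}
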